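\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{coro}[defn]{Corollary}
\newcommand{\PP}{{\bf P}}
\newcommand{\CC}{{\bf C}}
\newcommand{\BB}{{\bf B}}
\newcommand{\OO}{{\cal O}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title{Ampleness of vector bundles\\ cannot be tested on subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On every complex projective variety of dimension at least two we construct a vector bundle which is not ample, although it is ample on every proper subvariety. On surfaces the rank can be two. This answers a question of Biswas, Hanumanthu and Nagaraj. In higher rank we also obtain that all quotients of the tensor powers of the bundle, on all generically finite covers of all subvarieties, have positive Schur numbers. The construction starts from a homogeneous bundle on the complex ball, whose curvature degenerates along a foliation, and reaches projective space by a direct image.
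\end{abstract}

\section{Introduction}

The Nakai--Moishezon criterion decides whether a line bundle is ample from its degrees on the subvarieties of the base. In this paper we show that its natural analogues for vector bundles fail on every complex projective variety of dimension at least two. This includes projective spaces and abelian varieties, where a line bundle of positive degree on all curves is always ample.

Two questions lie behind this result.

The first is whether a bundle which is ample on every curve of $X$ must be ample. Mumford found a counterexample on a ruled surface \cite[I.10.6]{Ha1}, and Subramanian \cite{Su} extended it to special varieties of any dimension. The answer is positive for toric bundles \cite{HMP}, for equivariant bundles on flag varieties and for line bundles on abelian varieties (see \cite{BHN}). Biswas, Hanumanthu and Nagaraj \cite[Question 2.5]{BHN} asked whether it is positive for all vector bundles on abelian varieties. Chaudhuri \cite[Remark 3]{Ch} observed that a counterexample on some $\PP^n$ would settle their question. To our knowledge no example was known in either case.

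The second question is whether ampleness can be read from Chern numbers. By Hartshorne \cite{Ha2}, a bundle on a smooth curve is ample if and only if all its quotients have positive degree. In any dimension, the Schur numbers of an ample bundle are positive, by Fulton and Lazarsfeld \cite{FL}. Griffiths \cite{Gr} had proposed a numerical notion of positivity, and Fulton \cite{Fu} showed by an example on $\PP^2$ that it does not imply ampleness. That example does not settle the first question (see the acknowledgements of \cite{Ch}). So there remained the possibility of a criterion which tests the quotient bundles also on normalizations and ramified covers of subvarieties. We call a bundle {\it numerically ample} if all its tensor powers pass all these tests (Def.~\ref{numample}).

\medskip

{\it We prove (Thm.~\ref{main}) that every complex projective variety of dimension at least two carries a vector bundle which is numerically ample, is ample on every proper subvariety, and is not ample.}

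\medskip

Numerical ampleness does imply ampleness on curves and in rank at most two. Both bounds are sharp, because there is a counterexample of rank three on a surface (Prop.~\ref{rank}). On an arbitrary variety our bundles have large rank, and we do not determine the smallest possible one.

Our bundle $E$ is nef, and $\PP(E)$ contains exactly one subvariety $\Sigma$ of degree zero. Since $\Sigma$ dominates the base, no proper subvariety of the base detects it. Since its fibres are unions of rational normal curves of high degree, no quotient bundle detects it either.

The paper is arranged as follows. In \S 3 we answer the first question on surfaces by an elementary example of rank two. In \S 4 we construct the model of $\Sigma$, starting from a ball quotient. In \S 5 we transfer it to $\PP^n$. In \S 6 we bound the Schur numbers from below and prove the main theorem.

\section{Notation and Preliminaries}

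Varieties are complex, projective, reduced and irreducible. Pull-backs of divisor classes are often denoted by the same letter. Our reference for positivity is \cite{La}.

\smallskip

{\bf Projective bundles} We denote by $\PP(E)$ the bundle of one-dimensional quotients of $E$, and by $\zeta$ the class of $\OO_{\PP(E)}(1)$. The bundle $E$ is ample or nef when $\zeta$ is. A morphism from a smooth curve $C$ to $\PP(E)$ is a pair $(f,N)$, where $f$ maps $C$ to the base and $N$ is a line bundle quotient of $f^*E$. The degree of $\zeta$ on $C$ is $\deg N$. A bundle is ample if and only if its pull-back by a finite surjective morphism is ample.

We will use the following remark several times.
\begin{itemize}
\item[$(*)$] Let $g\colon V\to V'$ be a morphism, $\alpha$ an ample class on $V'$, and $\beta$ a nef class on $V$ which is ample on the fibres of $g$. Then $\alpha+\beta$ is ample on $V$.
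\end{itemize}
Indeed $m\alpha+\beta$ is ample for large $m$, and $(m-1)\beta$ is nef.

\smallskip

{\bf Critical classes} Let $W$ be a variety of dimension at least two. We call a divisor class $\xi$ on $W$ {\it critical} if $\xi^{\dim W}=0$, while $\xi^{\dim V}\cdot V>0$ for every subvariety $V\ne W$. A critical class is nef, and by Nakai--Moishezon it is ample on every proper closed subset. A class is critical if and only if its pull-back by a finite surjective morphism is critical.

\smallskip

{\bf Bundles on curves} For a bundle $G$ on a smooth curve $C$, let $\mu(G)$ be the {\it minimal} slope of a quotient bundle of $G$. If $G$ has a nonzero map to a line bundle $N$, then $\deg N\ge\mu(G)$. By \cite[\S 6.4]{La}, $G$ is nef if and only if $\mu(G)\ge0$, and
\begin{equation}\label{slopes}
\mu(G\otimes G')=\mu(G)+\mu(G'),\qquad \mu(S^kG)=k\mu(G),\qquad
\mu(G)=\inf\frac{\deg N}{\deg t}.
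\end{equation}
The infimum is over the finite covers $t\colon C'\to C$ by smooth curves and the line bundle quotients $N$ of $t^*G$.

\smallskip

{\bf Schur numbers} Let $G$ be a bundle on a variety $Z$ of dimension $m\ge 1$, and let $\lambda$ be a partition of $m$ with at most $\rk G$ parts. The {\it Schur number} $s_\lambda(G)$ is the degree on $Z$ of the Schur function $s_\lambda$ of the Chern roots of $G$. Thus $s_{(1^m)}(G)=c_m(G)$, and $s_{(m)}(G)$ is the top self-intersection of $\zeta$ on $\PP(G)$. The Schur numbers of a nef bundle are nonnegative (\cite{FL}, \cite[Thm.~2.5]{DPS}).

\begin{defn}\label{numample}
A bundle $E$ on $X$ is {\bf numerically ample} if the following holds for every $j\ge1$, every variety $Z$ of positive dimension and every morphism $f\colon Z\to X$ which is generically finite onto its image: all Schur numbers of all nonzero quotient bundles of $f^*E^{\otimes j}$ are positive.
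\end{defn}

Ample bundles are numerically ample (see the remark after Prop.~\ref{schur}).

\section{A bundle of rank two on the plane}

Let $Z$ be a set of sixteen very general points of $\PP^2$. By Nagata's theorem \cite{Na}, a curve of degree $d$ with multiplicities $m_1,\ldots,m_{16}$ at these points satisfies
\begin{equation}\label{nagata}
4d>m_1+\ldots+m_{16}.
\end{equation}
(The general case follows from that of equal multiplicities by permuting the points.) The Serre construction \cite[Thm.~5.1.1]{HL} gives a locally free extension
\[0\longrightarrow\OO(1)\longrightarrow E\longrightarrow I_Z(4)\longrightarrow0.\]
Indeed the Cayley--Bacharach condition concerns the sections of $\OO(4-1-3)=\OO$, so it holds trivially.

\begin{thm}\label{plane}
The bundle $E$ is ample on every curve of $\PP^2$ and is not ample. Hence every projective surface carries a bundle of rank two with these two properties.
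\end{thm}

\begin{proof}
Let $h$ be the class of a line. The section of $E(-1)$ defines a divisor $T=\PP(I_Z(4))$ of class $\zeta-h$ in $\PP(E)$. It is the blow-up of $Z$, and $\zeta|_T=4h-\sum e_i$, where the $e_i$ are the exceptional curves. Thus $\zeta^2\cdot T=0$, and $E$ is not ample.

The class $\zeta$ is positive on the fibres of $\PP(E)$, and on the other curves of $T$ by (\ref{nagata}). Any remaining curve $\gamma$ has $\zeta\cdot\gamma=T\cdot\gamma+h\cdot\gamma>0$. For a plane curve $C$ we also have $\zeta^2\cdot\PP(E|_C)=5\deg C>0$. So $E|_C$ is ample by Nakai--Moishezon. On any other surface we pull $E$ back by a finite morphism to $\PP^2$.
\end{proof}

{\bf Remark} This bundle is not numerically ample, because the quotient line bundle $\OO_T(1)$ has self-intersection zero. To obtain numerical ampleness we have to replace $T$ by a variety with nonlinear fibres.

\section{A homogeneous bundle on the ball}

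Let $SU(2,1)$ be the group of the form $-|x_0|^2+|x_1|^2+|x_2|^2$ on $\CC^3$. A point $z$ of the unit ball $\BB\subset\CC^2$ corresponds to the negative line $\ell_z$ spanned by $(1,z)$. We consider the homogeneous bundle
\[\widetilde Q=(\CC^3/\ell)^*,\]
which satisfies $(\det\widetilde Q)^{3}=\ell^{3}=K_{\BB}$.

A point $(z,[u])$ of $\PP(\widetilde Q)=\BB\times\PP^1$ is the line of $\CC^3/\ell_z$ spanned by $(0,u)$. The group acts transitively on $\PP(\widetilde Q)$. The identification $\CC^3/\ell=\ell^\perp$ gives an invariant metric on $\OO(1)$, with curvature form
\[\omega_0=\frac{i}{2\pi}\,\partial\bar\partial\log\left(|u|^2+\frac{|u_1\bar z_1+u_2\bar z_2|^2}{1-|z|^2}\right).\]
Let $o=(0,[1:0])$, and let $H\simeq SU(1,1)$ be the stabilizer of the vector $(0,1,0)$.

\begin{lemma}\label{curvature}
The form $\omega_0$ is semipositive with one-dimensional kernel. The kernel is tangent to a foliation whose leaves are the translates of the holomorphic disc $Ho$. There is a diffeomorphism $\PP(\widetilde Q)\to\BB\times\PP^1$ over $\BB$ which takes the leaves to the curves $t\mapsto(z+tv,[v])$.
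\end{lemma}

\begin{proof}
Put $u=(1,s)$. Near $o$ the potential is $|s|^2+|z_1|^2$ up to terms of order three. So $\omega_0$ is semipositive at $o$, and its kernel is spanned by $\partial/\partial z_2$. This is the tangent line to $Ho=\{((0,z_2),[1:0])\}$. The first two statements follow by invariance.

The group acts projectively on $\BB$, so each leaf projects onto the intersection of $\BB$ with a line. Send a point of $\PP(\widetilde Q)$ over $z$ to $(z,[v])$, where $[v]$ is the direction of the projection of its leaf. This map to the bundle of tangent directions of $\BB$ is equivariant, and over $z=0$ it is $[u]\mapsto[u^\perp]$. Hence it is a diffeomorphism.
\end{proof}

{\bf Remark} The graded bundle $\ell\oplus\CC^3/\ell$ of the flat bundle $\CC^3$ has a Higgs field $\theta\colon T_{\BB}\otimes\ell\to\CC^3/\ell$. The degenerate direction at $[u]$ is the one which $\theta$ maps into $u^\perp$. Such directions of zero curvature, and their ergodic properties, are a basic tool in Mok's rigidity theory \cite{Mok}.

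\medskip

We fix a torsion-free cocompact arithmetic lattice $\Gamma\subset SU(2,1)$ of the second type (see \cite{PY}, \cite{MT}). This means that $\Gamma$ comes from a central division algebra $\Delta$ of degree three over a number field $K\subset\CC$, so that
\[\Gamma\subset\Delta\subset\Delta\otimes_K\CC=M_3(\CC).\]
A proper $K$-subalgebra of $\Delta$ has dimension $1$ or $3$ and is commutative. Therefore every nonabelian subgroup of $\Gamma$ acts irreducibly on $\CC^3$.

Let $S=\Gamma\backslash\BB$. It is a smooth projective surface, and $\widetilde Q$ descends to a bundle $Q_S$ with ample determinant.

\begin{thm}\label{ball}
The tautological class $\xi$ of $\PP(Q_S)$ is critical.
\end{thm}

\begin{proof}
We first show that every leaf is dense, by a standard application of Ratner's theorem \cite{Ra} (compare \cite{MT}). Since $H$ is generated by unipotent one-parameter subgroups, the closure of $\Gamma gH$ in $SU(2,1)$ is $\Gamma gM$, where $M\supset H$ is a closed connected subgroup and $g^{-1}\Gamma g\cap M$ is a lattice in $M$. The group $M$ is not amenable, so this lattice is not abelian. Hence $M$ acts irreducibly on $\CC^3$, and its complexified Lie algebra is $\mathfrak{so}_3$ or $\mathfrak{sl}_3$. The first case is excluded, because $H$ has dimension three and acts reducibly. So $M=SU(2,1)$, which proves the density.

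The class $\xi$ is represented by $\omega_0$, hence $\xi^3=0$. Let $V$ be a subvariety with $\xi^{\dim V}\cdot V=0$. Then $\omega_0|_V$ is degenerate at every smooth point of $V$. By semipositivity, the kernel of $\omega_0$ is tangent to $V$ at these points. So $V$ contains an open piece of a leaf, and then the whole leaf by analytic continuation. Thus $V=\PP(Q_S)$.
\end{proof}

To raise the dimension we use a relative form of Mumford's example.

\begin{lemma}\label{raise}
Let $\xi$ be a critical class on a smooth variety $W$, and let $g\colon W\to C$ be a surjection onto a smooth curve of genus two. There is a unitary flat bundle $U$ of rank two on $C$ such that $\xi+\eta$ is critical on $\PP(g^*U)$, where $\eta$ is the tautological class.
\end{lemma}

\begin{proof}
Let $w=\dim W$. We first find a stable $U$ with trivial determinant such that
\begin{equation}\label{vanish}
H^0(W,g^*S^aU\otimes D)=0\quad\hbox{for all $a\ge1$ and $D\in{\rm Pic}\,W$ with $\xi^{w-1}\cdot D=0$.}
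\end{equation}
Let $U_1$ be given by a representation of $\pi_1(C)$ with dense image in $SU(2)$. If $A$ is sufficiently ample on $C$, both $U_1$ and $\OO^2$ are extensions of $A$ by $A^{-1}$. So they belong to one family, parametrized by the affine space $H^1(C,A^{-2})$.

Fix $a$ and a connected component $P$ of ${\rm Pic}\,W$ on which $\xi^{w-1}\cdot D=0$. Since $P$ is proper, the members of the family which violate (\ref{vanish}) for some $D\in P$ form a closed subset. We claim that it is a proper subset.

If the bundles $D\in P$ are not numerically trivial, they have no sections, because $\xi$ is critical. In this case $\OO^2$ lies outside the subset. If they are numerically trivial, they are unitary flat, and the sections of $g^*S^aU_1\otimes D$ are parallel. A nonzero section would give a line in $S^a\CC^2$ invariant under $\pi_1(W)$. But the image of $\pi_1(W)$ has finite index in $\pi_1(C)$, so it is still dense in $SU(2)$. In this case $U_1$ lies outside the subset.

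There are countably many pairs $(a,P)$, so a very general member $U$ satisfies (\ref{vanish}). It is stable because $U_1$ is stable, and it is unitary flat by \cite{NS}.

Now $\eta$ is nef and $\eta^2=0$, so $(\xi+\eta)^{w+1}=0$. Let $V$ be a proper subvariety of $\PP(g^*U)$. If $V$ does not dominate $W$, then $\xi+\eta$ is ample on $V$ by $(*)$. Otherwise $V$ is a divisor of class $a\eta+D$ with $a\ge1$, and
\[0\le(\xi+\eta)^w\cdot V=w\,\xi^{w-1}\cdot D.\]
The equation of $V$ is a nonzero section of $g^*S^aU\otimes D$, so this number is positive by (\ref{vanish}).
\end{proof}

\begin{coro}\label{model}
For every $n\ge2$ there are a smooth variety $Y$ of dimension $n$ and a bundle $Q$ of rank two on $Y$ with the following properties.

(i) $\det Q$ is ample, and the tautological class $\xi$ of $W=\PP(Q)$ is critical.

(ii) $\xi$ is represented by a smooth semipositive form $\omega$. Over some holomorphic chart $\Omega\subset\CC^n$ of $Y$, the bundle $W$ is diffeomorphic to the space of pairs $(z,[v])$ with $z\in\Omega$ and $0\ne v\in\CC^2\times0\subset\CC^n$, in such a way that the kernel of $\omega$ at $(z,[v])$ is $\CC v\times0$.
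\end{coro}

\begin{proof}
Let $C$ have genus two, and let $Y_2$ be a general member of a sufficiently ample linear system on $S\times C$. It is smooth, it surjects onto $C$, and it is finite over $S$, since it contains no fibre $\{s\}\times C$. The pull-back $Q_2$ of $Q_S$ satisfies (i).

Given $(Y_j,Q_j)$, apply Lemma~\ref{raise} to $\PP(Q_j)\to C$ and set
\[Y_{j+1}=Y_j\times_C\PP(U),\qquad Q_{j+1}=Q_j\otimes\OO_{\PP(U)}(1).\]
The new tautological class is critical by the lemma, and $\det Q_{j+1}$ is ample by $(*)$. We take $(Y,Q)=(Y_n,Q_n)$.

Let $\Omega_2$ be a small open subset of $Y_2$ on which $Y_2\to S$ is unramified, and identify it with an open subset of $\BB$. In flat trivializations, the part of $W$ over $\Omega_2$ is $\PP(\widetilde Q)|_{\Omega_2}\times(\PP^1)^{n-2}$. There the curvature form $\omega$ of the product metric is the sum of $\omega_0$ and of the Fubini--Study forms. So (ii) follows from Lemma~\ref{curvature}.
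\end{proof}

\section{Direct images}

We isolate the properties which we want to obtain on $\PP^n$.

\begin{defn}\label{kcrit}
Let $X$ be a variety with an ample class $h$, and let $k\ge2$. A bundle $E$ on $X$ is {\bf $k$-critical} if there are a subvariety $\Sigma\subset\PP(E)$ and $\epsilon>0$ such that

(a) $\zeta|_\Sigma$ is critical;

(b) every fibre of $\Sigma\to X$ is, as a set, a nonempty finite union of rational normal curves of degree $k$;

(c) $(\zeta-\epsilon h)\cdot\gamma\ge0$ for every irreducible curve $\gamma\not\subset\Sigma$.
\end{defn}

The notion does not depend on $h$. A $k$-critical bundle is nef, by (a) and (c). In the rest of this section $Y$, $Q$, $W$, $\xi$ are as in Cor.~\ref{model}.

\begin{lemma}\label{sym}
For every $k\ge2$, the bundles $S^kQ$ on $Y$ and $S^kQ_S$ on $S$ are $k$-critical.
\end{lemma}

\begin{proof}
The two cases are identical. Let $\Sigma$ be the image of $W$ under the relative Veronese embedding. Then (a) and (b) are clear. In each fibre, $\Sigma$ is cut out by the quadrics of
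\[I=\ker\left(S^2S^kQ\to S^{2k}Q\right)=\bigoplus_{1\le i\le k/2}S^{2k-4i}Q\otimes(\det Q)^{2i}.\]
If a curve $(g,N)$ is not contained in $\Sigma$, the map $g^*I\to N^2$ is nonzero. Since $Q$ is nef, this gives $\deg N\ge\deg g^*\det Q$, which is (c).
\end{proof}

As in Schwarzenberger's construction \cite{Sch}, we pass to $\PP^n$ by a direct image. In general this operation destroys nefness. We will see that it preserves it here, provided that any two sheets of the covering are together strictly positive.

For a finite morphism $\pi\colon Y\to\PP^n$, let $B\subset\PP^n$ be the branch locus. Let $Y'\subset Y\times Y$ be the closure of the set of pairs $y\neq y'$ with $\pi(y)=\pi(y')\notin B$. Let $W'\subset W\times W$ be the preimage of $Y'$, and let $\xi_1,\xi_2$ be the two pull-backs of $\xi$.

\begin{prop}\label{pairs}
There is a finite morphism $\pi\colon Y\to\PP^n$ such that $\xi_1+\xi_2$ is ample on $W'$.
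\end{prop}

\begin{proof}
We may assume that the chart $\Omega$ contains $0$ and another point $y$. Let $e_1,\ldots,e_n$ be the standard basis of $\CC^n$. Take a very ample line bundle on $Y$ whose sections have arbitrary $2$-jets at these two points. Choose sections $t_0,\ldots,t_n$ such that $(t_1/t_0,\ldots,t_n/t_0)$ has $2$-jet $z+z_1^2e_2$ at $0$ and $2$-jet $z-y$ at $y$. Composing the first germ with the inverse of the second, we get a local biholomorphism $\varphi$ between disjoint open subsets of $\Omega$, with
\begin{equation}\label{bend}
d\varphi_0(e_1)\wedge d^2\varphi_0(e_1,e_1)\neq0.
\end{equation}
This condition survives a small perturbation, so we may assume that the $t_i$ are general. Then they define a finite morphism $\pi$. On the curve $t_2=\ldots=t_n=0$ it is a connected covering of a line with simple branching. Hence the monodromy of $\pi$ is the full symmetric group, and $Y'$ is irreducible. The graph of $\varphi$ is an open subset of $Y'$ in the classical topology.

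We check the Nakai--Moishezon criterion. The first projection $W'\to W$ factors through $W_1=W\times_YY'$, which is irreducible and finite over $W$. Let $V\subset W'$ be a subvariety. If $V$ does not dominate $W$ under this projection, then $\xi_1+\xi_2$ is ample on $V$ by $(*)$. So we assume that $V$ surjects onto $W_1$ and that $(\xi_1+\xi_2)^{\dim V}\cdot V=0$, and we look for a contradiction.

By semipositivity, at every smooth point of $V$ there is a nonzero tangent vector whose two projections lie in the kernel of $\omega$. Over the graph of $\varphi$ we write the points of $W'$ as $(z,[v],[v'])$, with projections $(z,[v])$ and $(\varphi(z),[v'])$. By Cor.~\ref{model}(ii), our vector has the form $(av,0,0)$ with $a\ne0$, and
\[[v']=[d\varphi_z(v)].\]
This relation holds at all smooth points of $V$ over the graph. Differentiating it along the vector $(av,0,0)$ we get
\[d\varphi_z(v)\wedge d^2\varphi_z(v,v)=0.\]
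Since $V$ surjects onto $W_1$, this holds on a dense set of pairs $(z,[v])$, and hence for all of them. This contradicts (\ref{bend}).
\end{proof}

We fix such a $\pi$, of degree $d$. It is flat, because $Y$ is smooth. Let $p\colon\widetilde Y\to\PP^n$ be its normal Galois closure, and let $\sigma_1,\ldots,\sigma_d\colon\widetilde Y\to Y$ be the morphisms over $\PP^n$. For a bundle $F$ on $Y$, the direct image $\pi_*F$ is a bundle, and the evaluation $\pi^*\pi_*F\to F$ is surjective.

\begin{lemma}\label{loss}
There is an integer $c$, depending only on $\pi$, with the following property. Let $F$ be a bundle on $Y$, and let $\tilde f\colon C\to\widetilde Y$ be a morphism from a smooth curve. Put $f=p\tilde f$ and $g_i=\sigma_i\tilde f$, and let $N$ be a line bundle quotient of $f^*\pi_*F$.

(i) For some $i$ there is a nonzero map $g_i^*F\otimes f^*\OO(-c)\to N$.

(ii) If $f(C)\not\subset B$, then either (i) holds for two different indices, or the quotient map factors through the evaluation $f^*\pi_*F\to g_i^*F$ for some $i$.
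\end{lemma}

\begin{proof}
The scheme $T=\widetilde Y\times_{\PP^n}Y$ is finite and flat over $\widetilde Y$, and $p^*\pi_*F$ is the direct image of the pull-back of $F$ to $T$. As a set, $T$ is the union of the graphs of the $\sigma_i$. Let $I_i$ be their ideals. Some product of the $I_i$, with repetitions, is zero. Its partial products filter $\OO_T$, and each quotient is a coherent sheaf on one of the graphs. Thus $p^*\pi_*F$ has a filtration with quotients ${\cal G}_j\otimes\sigma_{i(j)}^*F$, where the sheaves ${\cal G}_j$ on $\widetilde Y$ do not depend on $F$.

The annihilator $J_i$ of $I_i$ is also a sheaf on the $i$-th graph, and it gives a subsheaf $J_i\otimes\sigma_i^*F$ of $p^*\pi_*F$. We choose $c$ so that all the ${\cal G}_j$ and all the $J_i$ become globally generated after twisting by $p^*\OO(c)$.

(i) Take the smallest term of the filtration whose pull-back to $C$ has a nonzero map to $N$. By right exactness we get a nonzero map $\tilde f^*{\cal G}_j\otimes g_{i(j)}^*F\to N$, and we conclude by the choice of $c$.

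(ii) Outside $B$, the scheme $T$ is the disjoint union of the graphs, and $p^*\pi_*F$ is the direct sum of the $J_i\otimes\sigma_i^*F=\sigma_i^*F$. If two summands map nontrivially to $N$ at the generic point of $C$, then (i) holds for both indices. If only the $i$-th does, the kernel of $f^*\pi_*F\to g_i^*F$ maps to zero in $N$ generically, hence everywhere.
\end{proof}

\begin{thm}\label{push}
For all sufficiently large $k$, the bundle $E=\pi_*S^kQ$ on $\PP^n$ is $k$-critical.
\end{thm}

\begin{proof}
Put $F=S^kQ$. Let $\Sigma$ be the image of the finite morphism
\[W\hookrightarrow\PP(F)\hookrightarrow\PP(\pi^*E)\longrightarrow\PP(E).\]
The class $\zeta$ pulls back to $k\xi$, and every fibre of $\PP(F)$ is embedded linearly. So (a) and (b) hold.

Let $h$ be the hyperplane class. We choose $\delta>0$ such that $\xi-\delta h$ is nef on the part of $W$ over $B$, and $\xi_1+\xi_2-2\delta h$ is nef on $W'$. This is possible because $\xi$ is critical and by Prop.~\ref{pairs}. Let $k\ge 2$ satisfy $k\delta\ge c+1$.

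Consider a curve $(f,N)$ in $\PP(E)$ which is not contained in $\Sigma$, and put $e=\deg f^*\OO(1)$. After a finite cover we may assume that $f$ lifts to $\widetilde Y$. Suppose that an index $i$ satisfies Lemma~\ref{loss}(i) and also $\mu(g_i^*Q)\ge\delta e$. Then
\begin{equation}\label{gain}
\deg N\ge k\mu(g_i^*Q)-ce\ge e.
\end{equation}
By Lemma~\ref{loss} there are three cases.

If $f(C)\subset B$, then $\mu(g_i^*Q)\ge\delta e$ for all $i$, so (\ref{gain}) holds.

If $f(C)\not\subset B$ and two indices $i\ne j$ satisfy Lemma~\ref{loss}(i), then $(g_i,g_j)$ maps $C$ to $Y'$. Two line bundle quotients of $g_i^*Q$ and $g_j^*Q$ on a common cover of $C$ define a curve in $W'$. So (\ref{slopes}) gives $\mu(g_i^*Q)+\mu(g_j^*Q)\ge2\delta e$, and (\ref{gain}) applies to one of the two indices.

In the remaining case our curve is the image of a curve $(g_i,N)$ in $\PP(F)$, which is not contained in $W$. By Lemma~\ref{sym} we have $\deg N\ge\epsilon e$, with $\epsilon>0$ independent of the curve.

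This proves (c), with the constant $\min(1,\epsilon)$.
\end{proof}

\section{Positivity of Schur numbers}

\begin{prop}\label{unique}
Let $E$ be a $k$-critical bundle on $X$.

(i) We have $\zeta^{\dim V}\cdot V>0$ for every subvariety $V\neq\Sigma$ of $\PP(E)$. The bundle $E$ is ample on every proper closed subset of $X$, and it is not ample.

(ii) $E^{\otimes j}$ is $jk$-critical for every $j\ge1$.
\end{prop}

\begin{proof}
(i) If $V\subsetneq\Sigma$ we use (a). Let $V\not\subset\Sigma$ have dimension $s\ge1$. A general complete intersection curve in $V$ has no component in $\Sigma$. Passing to the limit in (c) we get
\begin{equation}\label{moving}
(\zeta-\epsilon h)\cdot\alpha_1\cdots\alpha_{s-1}\cdot V\ge0\qquad\hbox{for all nef classes $\alpha_i$.}
\end{equation}
The class $A=\zeta+\epsilon h$ is ample by $(*)$, and $2\zeta-A=\zeta-\epsilon h$. Applying (\ref{moving}) $s$ times we obtain $2^s\zeta^s\cdot V\ge A^s\cdot V>0$. The other statements follow from Nakai--Moishezon, because $\Sigma$ dominates $X$ and has degree zero.

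(ii) Let $\Sigma_j$ be the image of $\Sigma$ under the Veronese embedding $\PP(E)\to\PP(E^{\otimes j})$. It satisfies (a) and (b). We prove (c) with $\epsilon'=\epsilon/\rk E$.

Let $f\colon C\to X$ be a nonconstant morphism from a smooth curve, and put $e=\deg f^*h$. If $G$ is a quotient bundle of $f^*E$ of rank at least two, the image of $\PP(G)$ is not contained in $\Sigma$, since the fibres of $\Sigma$ contain no lines. Then (\ref{moving}), with all $\alpha_i=\zeta$, gives $\deg G\ge\epsilon e$.

Now let $E_+\subset f^*E$ be the part of the Harder--Narasimhan filtration with slopes at least $\epsilon'e$, and take $G=f^*E/E_+$. If $G\neq0$, then $\deg G<\epsilon e$. So either $G=0$, or $G$ is a line bundle and the curve $(f,G)$ lies in $\Sigma$.

The kernel of $f^*E^{\otimes j}\to G^{\otimes j}$ is generated by tensor products of one factor $E_+$ with $j-1$ factors $f^*E$. By (\ref{slopes}) it has no nonzero map to a line bundle of degree less than $\epsilon'e$. Hence a line bundle quotient of $f^*E^{\otimes j}$ of degree less than $\epsilon'e$ equals $G^{\otimes j}$, and it defines a curve in $\Sigma_j$.
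\end{proof}

The next lemma refines the usual way of bounding intersection numbers by Seshadri constants (see \cite{FM} for vector bundles). The Seshadri constants of our bundles vanish at every point. So instead of twisting the whole bundle by an exceptional divisor, we modify it only along a suitable quotient of one fibre.

\begin{lemma}\label{modify}
Let $G$ be a nef bundle on a variety $Z$ of dimension $m\ge1$, and let $A$ be very ample on $Z$. Suppose that $\delta>0$ and that $\Theta\subset\PP(G)$ is a closed subset such that $(\zeta-\delta A)\cdot\gamma\ge0$ for all irreducible curves $\gamma\not\subset\Theta$. Let $x$ be a smooth point of $Z$, and let $R$ be an $r$-dimensional quotient of the fibre $G_x$ with $\PP(R)\cap\Theta=\emptyset$. Then $s_\lambda(G)>0$ for every partition $\lambda$ of $m$ with at most $r$ parts.
\end{lemma}

\begin{proof}
Fix an integer $t\ge1/\delta$, and blow up $x$. Take a Bloch--Gieseker covering \cite[Thm.~4.1.10]{La} on which the line bundle of the exceptional divisor has a $t$-th root, and then a component of the associated cyclic covering. We obtain a variety $Z'$, finite over the blow-up, and a surjection $b\colon Z'\to Z$ with $b^{-1}(x)=tD$ for an effective Cartier divisor $D$. The class $b^*A-tD$ is nef, $\OO_D(-D)$ is ample, and $(-D)^m=-\deg b/t^m$.

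The bundle $b^*G$ is trivial on $D$ with fibre $G_x$. So we can define a bundle $G'$ by
\[0\longrightarrow G'\longrightarrow b^*G\longrightarrow R\otimes\OO_D\longrightarrow0.\]
We claim that $G'$ is nef. Let $R'$ be the kernel of $G_x\to R$. The restriction $G'|_D$ is an extension of $R'\otimes\OO_D$ by $R\otimes\OO_D(-D)$, so it is nef.

Let $g\colon C\to Z'$ be a morphism from a smooth curve with $g(C)\not\subset D$, and let $N'$ be a line bundle quotient of $g^*G'$. Saturating its kernel we get a line bundle quotient $N$ of $g^*b^*G$ with
\[N(-g^*D)\subset N'\subset N.\]
Suppose that the curve $(bg,N)$ does not meet $\PP(R)$. Then $R'$ surjects onto the fibre of $N$ at each point of $g^{-1}(D)$. Hence $N'=N$, and $\deg N'\ge0$. If the curve meets $\PP(R)$, it is not contained in $\Theta$. Then
\[\deg N\ge\delta\deg g^*b^*A\ge\delta t\deg g^*D\ge\deg g^*D,\]
and again $\deg N'\ge0$. This proves the claim.

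We have $c(G')=c(b^*G)(1-D)^r$, and $D\cdot c_i(b^*G)=0$ for $i>0$. Therefore
\[0\le s_\lambda(G')=\deg b\cdot\left(s_\lambda(G)-\frac{s_\lambda(1,\ldots,1)}{t^m}\right),\]
where the last Schur function has $r$ arguments. Its value is positive, because $\lambda$ has at most $r$ parts.
\end{proof}

\begin{prop}\label{schur}
Let $E$ be a $k$-critical bundle on a variety $X$ of dimension $n$. Let $f\colon Z\to X$ be generically finite onto its image, with $\dim Z\geq 1$, and let $G$ be a nonzero quotient bundle of $f^*E$. Then all Schur numbers of $G$ are positive, except possibly when $f$ is surjective and $k+1\le\rk G\le n+1$.
\end{prop}

\begin{proof}
The class $f^*h$ is big. By Kodaira's lemma, a multiple of it equals $A+D_0$, with $A$ very ample and $D_0$ effective. Let $\Theta_0\subset\PP(G)$ be the preimage of $D_0$, and let $x$ be a smooth point of $Z$ outside $D_0$. Let $V$ be the image of the natural map $u\colon\PP(G)\to\PP(E)$.

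Suppose that $V$ does not contain $\Sigma$. Then $\zeta|_V$ is ample by Prop.~\ref{unique}(i), so $\zeta-\delta h$ is nef on $V$ for some $\delta>0$. Lemma~\ref{modify} applies with $\Theta=\Theta_0$ and $R=G_x$.

Suppose that $V$ contains $\Sigma$. Then $f$ is surjective and $\dim Z=n$. The fibre of $V$ over a general point of $X$ is a finite union of linear spaces of dimension $\rk G-1$. One of them contains a rational normal curve of degree $k$, so $\rk G\ge k+1$. We may therefore assume $\rk G\ge n+2$.

By (c), the set $\Theta=\Theta_0\cup u^{-1}(\Sigma)$ satisfies the hypothesis of Lemma~\ref{modify}. By (b), it meets $\PP(G_x)$ in dimension at most one. Since $\dim\PP(G_x)\ge n+1$, a general linear subspace $\PP(R)$ of dimension $n-1$ misses $\Theta$. The lemma applies with $r=n$, and this covers all partitions of $n$.
\end{proof}

{\bf Remark} The first case of the proof also shows that ample bundles are numerically ample.

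\begin{thm}\label{main}
Let $X$ be a complex projective variety of dimension $n\ge2$. There is a vector bundle $E$ on $X$ such that

(i) $E$ is not ample;

(ii) the restriction of $E$ to every proper closed subvariety of $X$ is ample;

(iii) $E$ is numerically ample.
\end{thm}

\begin{proof}
By Thm.~\ref{push} there is a $k$-critical bundle $E$ on $\PP^n$ with $k>n$. It satisfies (i) and (ii) by Prop.~\ref{unique}(i). Its tensor powers are $jk$-critical by Prop.~\ref{unique}(ii), so the exception in Prop.~\ref{schur} does not occur for any of them. This gives (iii). The three properties are preserved by pull-back under a finite surjective morphism $X\to\PP^n$.
\end{proof}

In particular, Question 2.5 of \cite{BHN} has a negative answer on every abelian variety of dimension at least two. We end by determining the ranks in which the numerical criterion is valid.

\begin{prop}\label{rank}
A numerically ample bundle of rank at most two, on any variety, is ample. The bundle $S^2Q_S$ of rank three on the ball quotient $S$ has the three properties of Thm.~\ref{main}.
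\end{prop}

\begin{proof}
Let $E$ be numerically ample of rank at most two, and let $V\subset\PP(E)$ be a subvariety of positive dimension, with image $Z$ in the base. If $V\to Z$ is generically finite, then $\zeta^{\dim V}\cdot V$ is the Schur number of the quotient $\OO_V(1)$. Otherwise $V=\PP(E|_Z)$, and its degree is $s_{(\dim Z)}(E|_Z)$, or $1$ when $Z$ is a point. So $\zeta$ is ample by Nakai--Moishezon.

The bundle $E=S^2Q_S$ is $2$-critical by Lemma~\ref{sym}. By Prop.~\ref{unique} and Prop.~\ref{schur}, only the two Schur numbers of $E$ itself remain to be checked. Put $L=c_1(Q_S)$, which is ample. From $\xi^3=0$ we get $c_2(Q_S)=L^2$. Hence $c_1(E)=3L$, and
\[s_{(1,1)}(E)=c_2(E)=6L^2>0,\qquad s_{(2)}(E)=c_1(E)^2-c_2(E)=3L^2>0.\qedhere\]
\end{proof}

\begin{thebibliography}{BHN}
\small
\bibitem[BHN]{BHN} I. Biswas, K. Hanumanthu, D. S. Nagaraj, Positivity of vector bundles on homogeneous varieties, arXiv:1904.09310.
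\bibitem[Ch]{Ch} P. Chaudhuri, Strictly nef bundles, arXiv:2004.14977.
\bibitem[DPS]{DPS} J.-P. Demailly, T. Peternell, M. Schneider, Compact complex manifolds with numerically effective tangent bundles, J. Algebraic Geom. 3 (1994).
\bibitem[FM]{FM} M. Fulger, T. Murayama, Seshadri constants for vector bundles, J. Pure Appl. Algebra 225 (2021).
\bibitem[Fu]{Fu} W. Fulton, Ample vector bundles, Chern classes, and numerical criteria, Invent. Math. 32 (1976).
\bibitem[FL]{FL} W. Fulton, R. Lazarsfeld, Positive polynomials for ample vector bundles, Ann. of Math. 118 (1983).
\bibitem[Gr]{Gr} P. Griffiths, Hermitian differential geometry, Chern classes, and positive vector bundles, in: Global Analysis, Univ. of Tokyo Press, 1969.
\bibitem[Ha1]{Ha1} R. Hartshorne, Ample subvarieties of algebraic varieties, Lecture Notes in Math. 156, Springer, 1970.
\bibitem[Ha2]{Ha2} R. Hartshorne, Ample vector bundles on curves, Nagoya Math. J. 43 (1971).
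\bibitem[HMP]{HMP} M. Hering, M. Musta\c t\u a, S. Payne, Positivity properties of toric vector bundles, Ann. Inst. Fourier 60 (2010).
\bibitem[HL]{HL} D. Huybrechts, M. Lehn, The geometry of moduli spaces of sheaves, 2nd ed., Cambridge Univ. Press, 2010.
\bibitem[La]{La} R. Lazarsfeld, Positivity in algebraic geometry I, II, Springer, 2004.
\bibitem[Mok]{Mok} N. Mok, Metric rigidity theorems on Hermitian locally symmetric manifolds, World Scientific, 1989.
\bibitem[MT]{MT} M. M\"oller, D. Toledo, Bounded negativity of self-intersection numbers of Shimura curves in Shimura surfaces, Algebra Number Theory 9 (2015).
\bibitem[Na]{Na} M. Nagata, On the 14-th problem of Hilbert, Amer. J. Math. 81 (1959).
\bibitem[NS]{NS} M. S. Narasimhan, C. S. Seshadri, Stable and unitary vector bundles on a compact Riemann surface, Ann. of Math. 82 (1965).
\bibitem[PY]{PY} G. Prasad, S.-K. Yeung, Fake projective planes, Invent. Math. 168 (2007).
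\bibitem[Ra]{Ra} M. Ratner, Raghunathan's topological conjecture and distributions of unipotent flows, Duke Math. J. 63 (1991).
\bibitem[Sch]{Sch} R. L. E. Schwarzenberger, Vector bundles on the projective plane, Proc. London Math. Soc. 11 (1961).
\bibitem[Su]{Su} S. Subramanian, Mumford's example and a general construction, Proc. Indian Acad. Sci. Math. Sci. 99 (1989).
\end{thebibliography}

\end{document}
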